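# Shape dependence of conduction at the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conductance between two connected points of a random resistor network is determined, up to constant factors, at the bond percolation threshold of the square and triangular lattices. In a simply connected channel of local width $w(s)$, its inverse is of order $\int ds/[w\,\Sigma(w)]$, where $\Sigma(n)$ is the mean conductance of a square of size $n$. The same scale governs all positive and negative moments. Hence the corner, surface and bulk conduction correlation functions are comparable, whatever the opening angles and the roughness of the boundary. This proves the shape independence observed numerically by Lajkó and Turban, and gives the law which replaces it in parabolic and horn-shaped samples. Neither conformal invariance nor the existence of critical exponents is assumed.

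## 1. Introduction

The shape of a critical system is usually visible in its local exponents. At a corner they vary with the opening angle [1], and at the tip of a parabola power laws give way to stretched exponentials [2] (see [3] for a review).

Conduction at the percolation threshold appears to be an exception. Series expansions suggest equal surface and bulk exponents [4]. Lajkó and Turban [5] simulated triangles of size $L\le256$ with angles $\pi/4$, $\pi/3$ and $\pi/2$. They found that the mean conductance between two connected corners decays as $L^{-t'}$, with values of $t'$ compatible with the bulk estimate $t'\approx0.9825$ [6]. A field-theoretic analysis later indicated that a flat surface only produces corrections to scaling [7].

Rigorous results are recent. Building on [8, 9], Đanković, Markering, Miller and Yuan [10] obtained the scaling limit of the resistance metric for site percolation on the triangular lattice. They deduced that one exponent governs the resistance across a parallelogram and on the incipient infinite cluster, and noted that their tightness argument extends to the square lattice. Two fixed corners raise further problems: one conditions on an event of vanishing probability, a negative moment of the resistance is needed, and the current may be forced against the boundary. We know of no earlier proof of the conclusion of [5].

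In this paper we prove a more general law. For two points $a$ and $b$ at the ends of a channel of length $\ell$ and local width $w(s)$, the mean conductance given that they are connected satisfies

$$\frac1{\Gamma_{ab}}\asymp\int_0^\ell\frac{ds}{w(s)\,\Sigma(w(s))}.\tag{1.1}$$

Here $\asymp$ means that the ratio of the two sides lies between positive constants. These do not depend on the size, the profile or the fine structure of the boundary. For a triangle, (1.1) reduces to $\Gamma_{ab}\asymp\Sigma(L)$. This is stronger than an equality of exponents, since it also excludes relative logarithmic corrections.

In section 2 we define the correlation functions and collect the known estimates that we use. In section 3 we show, by inserting bottlenecks, that one scale controls the moments of bulk resistances. Bulk estimates of this kind, normalized by a quantile, originate in [8, 10]; we give a direct proof in the form needed for both bond models. The finite-size scaling results are proved in section 4 and discussed in section 5.

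## 2. Correlation functions and percolation estimates

### 2.1. Definitions

Each bond of the square or triangular lattice is independently open, with unit conductance, with probability $p_c$, equal to $1/2$ or $2\sin(\pi/18)$ respectively. Otherwise it is closed. A *dual path* crosses closed bonds only. A *sample* $\Omega$ is the closed region bounded by a simple lattice circuit, with the bonds it contains. For distinct sites $a,b$, let $g_{ab}$ be their conductance in $\Omega$, and put

$$P_{ab}=\mathbb P(a\leftrightarrow b\text{ in }\Omega),\qquad \Gamma^{(q)}_{ab}=\mathbb E[\,g_{ab}^q\mid a\leftrightarrow b\text{ in }\Omega\,].\tag{2.1}$$

Then $\Gamma_{ab}=\Gamma^{(1)}_{ab}$ is the reduced conduction correlation function of [5].

Distances are measured in the maximum norm. We write $B(z,r)=z+[-r,r]^2$, and $A(z;r,n)$ for the annulus between $B(z,r)$ and $\partial B(z,n)$. The mean conductance of $B(0,n)$ between its left and right sides is $\Sigma(n)$. Boxes and their centres are rounded to the lattice. The lengths in a construction are assumed to exceed a constant, which may depend on its fixed parameters. The *$s$-net* consists of the sites nearest to the points of $(s/4)\mathbb Z^2$, so every point is within $s/7$ of it. The positive constants $c,C,\alpha$ may change from line to line.

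**Definition.** The triple $(\Omega,a,b)$ is an *$M$-channel* if there are $M$-Lipschitz maps $\gamma:[0,\ell]\to\Omega$, $w:[0,\ell]\to[1,\infty)$ and $h:\mathbb R^2\to[0,\ell]$ such that

(i) $\gamma(0)=a$, $\gamma(\ell)=b$, $w(0)=w(\ell)=1$ and $h(\gamma(s))=s$;

(ii) $\operatorname{dist}(\gamma(s),\partial\Omega)\ge w(s)/M-1$;

(iii) $|z-\gamma(h(z))|\le M\,w(h(z))$ for all $z\in\Omega$.

We call $\gamma$ the *spine*. The level sets of $h$ are cross-sections of size about $w$. The terminals may be boundary or interior sites, and no smoothness of $\partial\Omega$ is required.

### 2.2. Electrical rules

The conductance $g(\mathcal F)$ of a family of open paths is the minimum of $\sum_e m(e)^2$ over weights $m\ge0$ which give every path of $\mathcal F$ length at least one. For the family of all open paths between two sets, this is the usual conductance [11]. Two rules follow directly.

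*Parallel rule.* If every path of $\mathcal F$ contains a path of some $\mathcal F_i$, then $g(\mathcal F)\le\sum_i g(\mathcal F_i)$.

*Series rule.* If every path of $\mathcal F$ contains a path of each $\mathcal F_i$, and the $\mathcal F_i$ use disjoint sets of bonds, then $1/g(\mathcal F)\ge\sum_i1/g(\mathcal F_i)$.

The resistance $R(u,v)$ is a metric on each cluster and decreases when bonds are added. Suppose that every open path from a set $U$ to a set $V$ starts within resistance $m$ of $u$ and ends within resistance $m$ of $v$. Then

$$R(u,v)\le3R(U,V)+6m.\tag{2.2}$$

To see this, complete the unit current from $U$ to $V$ by an average of unit currents from $u$ to its sources, and another from its sinks to $v$. Then apply Thomson's principle.

### 2.3. Percolation estimates

We use the Harris and van den Berg–Kesten (BK) inequalities and four standard facts. The last two are often written for site models, but their proofs rest only on (P1), independence and periodicity.

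**(P1) Crossings** [12]. Open and dual crossings of a polygonal corridor of fixed shape, and circuits in an annulus of fixed shape, have probabilities bounded below uniformly in the size. Hence an open crossing of $A(z;r,n)$ has probability at most $C(r/n)^\alpha$. By BK, the maximal number of bond-disjoint open crossings of an annulus of fixed shape has a geometric tail.

**(P2) Gluing** [13, 14]. Let $\mathcal A,\mathcal A'$ be increasing events depending on sets of bonds $X,X'$, and let $\mathcal B,\mathcal B'$ be decreasing events depending on $Y,Y'$. If $X'\cap(Y\cup Y')=Y'\cap X=\emptyset$, then

$$\mathbb P(\mathcal A\cap\mathcal B\cap\mathcal A'\cap\mathcal B')\ge\mathbb P(\mathcal A\cap\mathcal B)\,\mathbb P(\mathcal A')\,\mathbb P(\mathcal B').$$

**(P3) Arms** [13–15]. Let $\pi_4,\pi_5,\pi_6$ be the probabilities of disjoint open (O) and dual (D) crossings of $A(z;r,n)$ in the cyclic orders ODOD, OODOD and OODOOD. Then

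$$\pi_4(r,n)\ge c(r/n)^{2-\alpha},\qquad\pi_5(r,n)\le C(r/n)^2,\qquad\pi_6(r,n)\le C(r/n)^{2+\alpha}.\tag{2.3}$$

Moreover $\pi_4(r,s)\pi_4(s,n)\asymp\pi_4(r,n)$. At the cost of a constant factor, the four arms may be required to end in prescribed separated intervals, from which they can be prolonged.

**(P4) Faces** [13, 16]. Tile the plane with a black tile for each site and open bond, and a white tile for each plaquette and closed bond. The *interfaces* are the disjoint simple curves between the colours. Follow all interfaces starting on $\partial B(z,2s)$ until they leave $A(z;s,2s)$. If some cross the annulus, the unexplored region $\Theta$ containing $B(z,s)$ is bounded by alternately open and dual paths, its *faces*. Given the bonds outside $\Theta$, those in $\Theta$ keep their product law.

Call the annulus *regular* if the inner ends of the crossing interfaces are at least $\eta s$ apart. This event depends only on the annulus, and its probability tends to one as $\eta\to0$, uniformly in large $s$. A regular annulus has at most $C/\eta$ faces. A corridor of width $c\eta s$ leaving $B(z,s)$ radially, midway between consecutive ends, leads to the corresponding face. By (P1) and (P2), a prescribed planar system of connections to the faces therefore costs only a constant factor.

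## 3. Bottlenecks and the bulk resistance scale

### 3.1. Insertion of bottlenecks

Consider the rectangles

$$H=z+[-3r,3r]\times[-r,r],\qquad E=z+[-r,r]\times[-3r,3r].$$

There is a *bottleneck* of size $r$ and resistance $t$ at $z$ if $H$ has an open left–right crossing, while the left–right conductance of $E$ is less than $1/t$. Let $\beta(r,t)$ be the probability of this event.

The first condition is increasing and the second is decreasing. By (P2), we may attach open corridors to the crossing of $H$, outside $E$. We may also add dual left–right crossings of $E$ above and below $H$, and attach dual corridors to them. We call these dual paths *fences*. An open path passing between the fences from one side of the bottleneck to the other must cross $E$.

**Lemma 1.** *For integers $j\ge1$ and for $n\ge1000r$,*

$$\beta(10jr,jt)\ge c_j\,\beta(r,t)^j,\qquad\beta(n,t)\ge c\,\beta(r,t)^2.\tag{3.1}$$

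*Proof.* For the first bound, place $j$ bottlenecks in a row. Join them by open corridors, prolonged to the ends of the large rectangle $H$, and extend their fences to the top and bottom of the large rectangle $E$. Apply the series rule.

For the second, let $z$ run over a grid of spacing $100r$ in $B(0,n/2)$. Let $N$ count the bottlenecks at these points whose open paths and fences are prolonged in the same way, to the rectangles of size $n$ centred at $0$. If $N>0$, there is a bottleneck of size $n$ and resistance $t$. By (P2) and (P3),

$$\mathbb EN\ge c\,\beta(r,t)(n/r)^2\pi_4(r,n).$$

Each counted point has four arms. Two points at distance $d$ are thus both counted with probability at most $C\pi_4(r,n)^2/\pi_4(d,n)$. By (2.3), $\mathbb EN^2\le C(n/r)^4\pi_4(r,n)^2$. The Cauchy–Schwarz inequality gives the result. ∎

The next lemma shows that, if bottlenecks are not rare, four-arm points seldom have two highly conducting arms. The insertion is in the spirit of Kesten's pattern theorem [17], and the recursion (3.2) follows his treatment of arm separation [13].

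**Lemma 2.** *There are constants $\lambda,C_0,C$ with the following property. Let $\Lambda=B(x,\lambda n)$ and $s_k=100^{-k}n$, and suppose that $\beta(s_k/20,t)\ge\varepsilon$ for $1\le k\le m$. Call $B(z,s)$ a junction if $\Lambda\setminus B(z,s)$ has two families of open crossings, each of conductance at least $C_0/t$, which are not connected to each other in that region. The probability that $B(z,s_m)$ is a junction for some $z$ of the $s_m$-net in $B(x,n)$ is at most $C/(m\varepsilon^2)$.*

*Proof.* The boxes of level $k$ are the $B(z,s_k)$ with $z$ in the $s_k$-net and in $B(x,n+s_k)$. For $k\ge1$, the doubled box lies in a *parent* of level $k-1$, and each parent has at most $C_1$ children. The parent of a junction is a junction, as one sees by truncating the crossings.

Fix $\eta$ in (P4) so that an annulus is irregular with probability at most $1/(2C_1)$. Let $C_0$ bound the number of faces of a regular annulus. Fix $\lambda$ so that $A(x;4n,\lambda n)$ has an open crossing with probability at most $1/8$. Its crossing clusters will be called *outer clusters*. Their number $N$ satisfies $\mathbb E4^N\le2$, by BK.

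Suppose that $B(z,s)$ is a junction and $A(z;s,2s)$ is regular. Group the crossings by the face at which they last leave $\Theta$. By the parallel rule, there are open faces $F_1,F_2$, not connected outside $\Theta$, such that the family $\mathcal G_i$ of open paths from $F_i$ to $\partial\Lambda$ outside $\Theta$ has conductance at least $1/t$. This property does not involve the bonds in $\Theta$.

Now require bottlenecks of size $s/20$ and resistance $t$ at the points $z\pm(s/3,0)$, and join $F_1$ to $F_2$ through both. Join their upper fences to all dual faces on one side of this connection, and their lower fences to all dual faces on the other. The conditional probability of doing so is at least $c\varepsilon^2$. Call the box *marked* if it has such faces and such connections. Let $Z_k$ and $Y_k$ be the mean numbers of junctions and marked boxes of level $k$. Irregularity is independent of the parent being a junction, so

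$$Z_k\le\tfrac12Z_{k-1}+C\varepsilon^{-2}Y_k.\tag{3.2}$$

Label a marked box by the pair $(\mathcal O_1,\mathcal O_2)$, where $\mathcal O_i$ is the set of outer clusters in which the paths of $\mathcal G_i$ end. An open path in $\Lambda$ from $\mathcal O_1$ to $\mathcal O_2$ must cross $\Theta$ between distinct faces. It therefore crosses the rectangles $E$ of both bottlenecks.

Take two marked boxes $B(z,s)$ and $B(z',s')$ with the same label. Suppose that $s<s'$, or that $s=s'$ and $|z-z'|>3s$. Then $B(z,2s)$ misses one of the two rectangles of the second box, say $E'$. Any paths $P_1\in\mathcal G_1$ and $P_2\in\mathcal G_2$ of the first box are disjoint, and are joined inside $B(z,2s)$. This gives a connection from $\mathcal O_1$ to $\mathcal O_2$, so $P_1$ or $P_2$ crosses $E'$. Consequently all paths of one family $\mathcal G_i$ cross $E'$, which contradicts $g(\mathcal G_i)\ge1/t$.

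Each label is thus carried by a bounded number of marked boxes, over all levels together. Hence $\sum_kY_k\le C\,\mathbb E4^N\le C$, and (3.2) gives $\sum_{k=1}^mZ_k\le C\varepsilon^{-2}$. A junction of level $m$ produces one at every earlier level, so the required probability is at most $\min_kZ_k$. ∎

Let $g(z,n)$ be the conductance across $A(z;n,2n)$, and let $g(n)=g(0,n)$.

**Lemma 3.** *For every $\varepsilon>0$ there is $K$ such that, if $\beta(r,t)\ge\varepsilon$ and $n\ge Kr$, then $\mathbb P(g(n)>\varepsilon/t)\le\varepsilon$.*

*Proof.* By (P1) and Menger's theorem, there is $J=J(\varepsilon)$ such that, with probability at least $1-\varepsilon/2$, some set of at most $J$ bonds cuts all open crossings of $A(0;4n/3,5n/3)$.

In the setting of lemma 2, (P1) and BK give a constant $k_0$ such that, with probability at least $1-C\,100^{-m}$, none of the regions $\Lambda\setminus B(z,s_m)$ has more than $k_0$ crossing clusters. Fix an integer $j\ge Jk_0C_0/\varepsilon$. By lemma 1, $\beta(s,jt)$ is bounded below in terms of $\varepsilon$ for all $s\ge10^4jr$. We use lemma 2 with $jt$ in place of $t$.

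Put $n_0=n/(100\lambda)$ and $n_{i+1}=100^{-m_i}n_i$ for $0\le i\le2J^2$. Choose the $m_i$ successively, large and depending only on $\varepsilon$, so that the following holds with probability at least $1-\varepsilon/2$. For every $i$, every $x$ of the $n_i$-net in $B(0,2n)$ and every $z$ of the $n_{i+1}$-net in $B(x,n_i)$, the box $B(z,n_{i+1})$ is not a junction in $\Lambda=B(x,\lambda n_i)$, and the region between them has at most $k_0$ crossing clusters. For large $K$, all the bottleneck sizes involved exceed $10^4jr$.

For even $i$, the intervals $[n_{i+1}/10,10\lambda n_i]$ are disjoint. One of them contains no distance between two bonds of the cut. For this $i$, the cut is covered by at most $J$ boxes $B(z,n_{i+1})$ whose surrounding boxes $\Lambda$ are disjoint and lie in $A(0;n,2n)$.

Consider an open path across $A(0;n,2n)$, and its excursions into a box $\Lambda$ which reach the small box. Each such excursion has a first and a last crossing of $\Lambda\setminus B(z,n_{i+1})$. If these always belonged to the same cluster of that region, the path could be rerouted to avoid the cut. So for some excursion they belong to different clusters. As there is no junction, one of these clusters has crossing conductance less than $C_0/(jt)$. There are at most $Jk_0$ such clusters, and the parallel rule gives $g(n)\le Jk_0C_0/(jt)\le\varepsilon/t$. ∎

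### 3.2. The resistance scale

Fix a small absolute constant $\varepsilon_0$. For $n$ above a large constant $n_*$, define

$$1/\rho(n)=\min\{x:\mathbb P(g(n)>x)\le\varepsilon_0\},\tag{3.3}$$

and put $\rho(n)=\rho(n_*)$ for smaller $n$. By (P1), $0<\rho(n)<\infty$. For $\varepsilon\le\varepsilon_0$, lemma 3 gives

$$\beta(r,t)\ge\varepsilon\quad\Longrightarrow\quad\rho(n)\ge t/\varepsilon\ \text{ for all }n\ge K(\varepsilon)r.\tag{3.4}$$

Cover the vertical midline of the rectangle $E$ of size $3n$ by $20$ boxes $B(z,n)$. The conductance of $E$ is at most the sum of the corresponding $g(z,n)$. Thus $\beta(3n,\rho(n)/40)\ge c-20\varepsilon_0\ge c/2$, where $c$ comes from (P1). By (3.4) with a small $\varepsilon$, we get $\rho(n')\ge2\rho(n)$ whenever $n'/n$ exceeds a constant. Iteration gives

$$\rho(\delta n)\le C\delta^\alpha\rho(n)\qquad(\delta\le c,\ \delta n\ge n_*).\tag{3.5}$$

Let $D(z,n)$ be the largest resistance, measured in $B(z,2n)$, between two sites connected in $B(z,n)$. Write $D(n)=D(0,n)$.

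**Lemma 4.** *Given $\varepsilon,\delta\in(0,1/4)$, there is $K\ge2$ such that, for large $n$ and all $m>0$,*

$$\mathbb P\big(D(n)>3\rho(Kn)+6m\big)\le C\varepsilon+C\delta^{-2}\,\mathbb P(D(\delta n)>m).\tag{3.6}$$

*The constant $C$ does not depend on $\varepsilon$ or $\delta$.*

*Proof. Step 1: reductions.* Given the bonds of $B(0,n)$, the variable $D(n)$ is decreasing in the others. By the Harris inequality, we may add a dual circuit in $A(0;n,2n)$ at a constant cost. It is therefore enough to bound the full-plane resistance $R(u,v)$ for all $u,v$ in a common cluster contained in $B(0,2n)$. At the cost of the last term of (3.6), assume that $D(z,\delta n)\le m$ throughout the $\delta n$-net in $B(0,3n)$. Put $d=\delta n/100$. Sites joined by an open path of diameter at most $40d$ are then within resistance $m$.

Choose fixed multiples $d_2\ll d_1\ll d$ of $n$. By (2.3), if $d_1/d$ is small enough, the following hold with probability at least $1-2\varepsilon$.

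- No point of $B(0,2n)$ has six arms from distance $d_1$ to $d/4$.
- At most $C\varepsilon^{-1}(n/d_1)^2$ squares of a grid of mesh $d_2$ contain a *five-arm point*, that is, a point of $B(0,2n)$ with five arms from distance $2d_2$ to $d_1/2$.

Take $d_2$ so small that $d_1/d_2$ is much larger than this number of squares.

*Step 2: a path without close returns.* Choose a simple open path $\sigma$ from $u$ to $v$ which can be cut into the least possible number of arcs of diameter at most $d$. We may assume that $\operatorname{diam}\sigma>40d$.

If $x,y\in\sigma$ are joined by an open path of diameter at most $d$, then $\operatorname{diam}\sigma[x,y]\le3d$. Otherwise, taking this shortcut and erasing loops would lower the number of arcs. Remove from each end of $\sigma$ an arc of diameter between $d$ and $2d$, and call the remainder $\sigma'$. Then

$$x,y\in\sigma',\quad|x-y|\le d_1\quad\Longrightarrow\quad\operatorname{diam}\sigma[x,y]\le3d.\tag{3.7}$$

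Indeed, in the contrary case $x$ and $y$ lie in different clusters of $B(x,d/4)$. Each has two open arms along $\sigma$, and a dual path separates the clusters. This gives six arms.

*Step 3: accessible terminals.* Write $N(\cdot)$ for the closed $d_2$-neighbourhood. The outer boundary $O$ of $N(\sigma')$ is connected. Cut $\sigma'$ into consecutive arcs $\sigma_1,\sigma_2,\sigma_3$, the first two having diameters strictly between $3d$ and $4d$. We claim that $O$ meets $N(\sigma_2)$.

By (3.7), $N(\sigma_1)$ and $N(\sigma_3)$ are disjoint. If the claim fails, $O$ lies in one of them, $N(\sigma_j)$, which then surrounds the other arc $\sigma_k$. So some closed polygon in $N(\sigma_j)$, with vertices on $\sigma_j$ and sides at most $2d_2$, winds around $\sigma_k$. Close each side by the corresponding subarc of $\sigma_j$. Since $\sigma_j$ is a simple arc, the winding numbers of these loops add up to that of the polygon. But each loop avoids $\sigma_k$ and has diameter at most $3d<\operatorname{diam}\sigma_k$. All their winding numbers vanish, a contradiction.

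Follow $O$ to distance $d_1/2$ from a point of $N(\sigma_2)$. The nearest points of $\sigma'$ visit at least $cd_1/d_2$ grid squares. Hence one of them, $u'$, is not a five-arm point. It is at distance exactly $d_2$ from $O$, and (3.7) gives $\operatorname{diam}\sigma[u,u']\le13d$. Choose $v'$ near $v$ in the same way. By (3.7), $|u'-v'|>d_1$.

Round $u',v'$ to points $x,x'$ of a grid of mesh $d_2/100$. Put $U=B(x,3d_2/4)$ and $V=B(x',3d_2/4)$. The start of any open path from $U$ to $V$ is connected to $u'$ in $B(u',d_1/2)$, since otherwise $u'$ would have five arms. The same holds at $v'$. By (2.2),

$$R(u,v)\le3R(U,V)+6m.\tag{3.8}$$

Let $X$ be the union of $B(x,d_2/2)$, $B(x',d_2/2)$ and the squares of the fine grid met by $\sigma[u',v']$. Both boxes can be reached from infinity without otherwise touching $X$: go to the point of $O$ at distance $d_2$ from $u'$ or $v'$, and continue straight towards $u'$ or $v'$. The two access arcs can be taken disjoint, as they lie in the same complementary component of $X$.

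*Step 4: a bottleneck.* After rescaling by $n$, the triples $(X,x,x')$ with this access property form a finite set depending only on $\varepsilon$ and $\delta$. Fix one. Route its access arcs inside $B(0,4n)$ so that they leave horizontally, to the left and to the right, and prolong them. Let $X^+$ be a neighbourhood of $X$ with its holes filled, so thin that the arcs meet it only inside $U\cup V$.

Consider the event that $B(x,d_2/4)$ and $B(x',d_2/4)$ are connected in $X$, while the resistance between $U$ and $V$ in $X^+$ exceeds $t$. Add open circuits in $A(x;d_2/4,d_2/2)$ and $A(x';d_2/4,d_2/2)$, and join them to thin open corridors along the access arcs. Add fences running closely along both sides of the union of $X$ and these corridors. Join the fences to the top and bottom of the rectangle $E$ of size $4n$ centred at $0$. The supports of these events satisfy the hypothesis of (P2).

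The corresponding rectangle $H$ is now crossed, and every open left–right crossing of $E$ joins $U$ to $V$ in $X^+$. So our event has probability at most $C(\varepsilon,\delta)\beta(4n,t)$. Take $t=\rho(Kn)$. By (3.4), $\beta(4n,\rho(Kn))$ is as small as we wish when $K$ is large. The sum over the triples can thus be made less than $\varepsilon$, and (3.8) completes the proof. ∎

To add resistances along paths we use a subadditive version of $D$. Consider families of bond-disjoint open paths in $B(z,n)$, all but at most one of which have diameter at least $n/4$. For each family, add the resistances in $B(z,2n)$ between the two ends of each path. Let $S(z,n)$ be the largest such sum, and let $S(n)=S(0,n)$.

**Proposition 5.** *For $1\le m\le n$ and every $q\ge1$,*

$$c\,(n/m)^\alpha\le\rho(n)/\rho(m)\le C\,(n/m)^2,\tag{3.9}$$

$$\|S(n)\|_q\le C_q\,\rho(n),\qquad\|g(n)\|_q\le C_q/\rho(n),\qquad\Sigma(n)\asymp1/\rho(n).\tag{3.10}$$

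*Proof.* Write $S_q(n)=\|S(n)\|_q$. It suffices to treat $q>\max(2,2/\alpha)$, with $\alpha$ as in (3.5).

For $\delta\le1/4$, cut each path into pieces of diameter between $\delta n/4$ and $\delta n/2+2$, leaving the exceptional path whole if it is smaller. Assigning each piece to the net point nearest to its start gives

$$S(n)\le\sum_zS(z,\delta n),\tag{3.11}$$

where $z$ runs over $O(\delta^{-2})$ points of the $\delta n$-net. The terms split into a bounded number of families of independent variables. For independent nonnegative $X_i$, Rosenthal's inequality [18] states that $\|\sum X_i\|_q\le C_q[\sum\mathbb EX_i+(\sum\mathbb EX_i^q)^{1/q}]$. With a ratio $\delta_1$ in (3.11), it yields

$$S_q(n)\le C_q\delta_1^{-2}S_1(\delta_1n)+C_q\delta_1^{-2/q}S_q(\delta_1n).\tag{3.12}$$

By (P1), the number of paths in a family is at most $C_\varepsilon$ outside an event of probability $\varepsilon$. In that case $S(n)\le C_\varepsilon D(n)$, while $D\le S$ always. Apply lemma 4 with $m=(\varepsilon\delta^2)^{-1/q}S_q(\delta n)$, and use the Cauchy–Schwarz inequality on the exceptional event. We obtain

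$$S_1(n)\le C_\varepsilon\big[\rho(Kn)+\delta^{-2/q}S_q(\delta n)\big]+C\varepsilon^{1/2}S_q(n).\tag{3.13}$$

Put $f(n)=S_q(n)/\rho(Kn)$. Equations (3.5), (3.12) and (3.13) give, for large $n$,

$$f(n)\le C_qC_\varepsilon\delta_1^{-2}+C_q\big(\delta_1^{\alpha-2/q}+\delta_1^{-2}\varepsilon^{1/2}\big)f(\delta_1n)+C_qC_\varepsilon\delta_1^{-2}\delta^{\alpha-2/q}f(\delta\delta_1n).$$

The constants do not depend on $K$. Choose $\delta_1$, then $\varepsilon$, then $\delta$, so that the two coefficients of $f$ add up to at most $1/2$. Since $f$ is bounded on bounded ranges, it is bounded. Thus $S_q(n)\le C_q\rho(Kn)$.

By (P1) and (3.3), with probability bounded below the annulus $A(0;n,2n)$ is crossed and $1/g(n)\ge\rho(n)$. On this event $S(2n)\ge\rho(n)$. Hence, by (3.11),

$$\rho(n)\le CS_1(2n)\le C\delta^{-2}\rho(2K\delta n)\qquad(\delta\le1/4).$$

This is the upper bound in (3.9). Together with (3.5), it gives the lower bound, and it gives the first estimate of (3.10).

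Call a point $z$ of the $\delta n$-net *bad* if $g(z,\delta n)>1/\rho(\delta n)$. These events have probability at most $\varepsilon_0$ and a bounded range of dependence on the net. For small $\varepsilon_0$, a Peierls count shows that a chain of neighbouring bad points crosses $A(0;4n/3,5n/3)$ with probability at most $Ce^{-c/\delta}$. If there is none, every open crossing of $A(0;n,2n)$ crosses the annulus of a point which is not bad. Then

$$g(n)\le C\delta^{-2}/\rho(\delta n)\le C\delta^{-4}/\rho(n).$$

This applies down to $\delta=n_*/n$, and $g(n)\rho(n)\le Cn^3$ always. So $\mathbb P(g(n)\rho(n)>x)\le C\exp(-cx^{1/4})$, which gives the second estimate of (3.10).

Covering the midline of a square by a bounded number of smaller boxes now gives $\Sigma(n)\le C/\rho(n)$. Conversely, $[-2n,2n]\times[-n/2,n/2]$ is crossed lengthwise with probability at least $c$. As in (3.11), the resistance between the ends of a crossing, measured in the strip $\mathbb R\times[-n,n]$, is at most a sum of boundedly many $S(z,n/8)$. This sum is below $C\rho(n)$ outside an event of probability $c/2$. Every path in the strip between these ends crosses $B(0,n)$, so $\Sigma(n)\ge c/\rho(n)$. ∎

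## 4. Finite-size scaling results

**Theorem.** *For every $M$-channel on either lattice, and every real $q$,*

$$\Gamma^{(q)}_{ab}\asymp\mathcal R^{-q},\qquad\mathcal R=\int_0^\ell\frac{ds}{w(s)\,\Sigma(w(s))}.\tag{4.1}$$

*The constants depend only on $M$ and $q$.*

We first control the boundary and then the conditioning.

### 4.1. The boundary

An interface arc is *internal* if it lies in the interior of $\Omega$. Let $\mathcal N(z,n,s)$ be the set of points $y$ of the $s$-net in $B(z,n)$ such that $\operatorname{dist}(y,\partial\Omega)\le30s$ and an internal arc crosses $A(y;100s,n)$. The last condition is void if $100s\ge n$. Fix a large power of two $s_*$, and define

$$T(z,n)=\sum_{s_*\le s\le n}\ \sum_{y\in\mathcal N(z,n,s)}\big(1+S(y,s)\big),\tag{4.2}$$

where $s$ runs over powers of two.

**Lemma 6.** *Uniformly over all samples, $\mathbb E|\mathcal N(z,n,s)|\le C$ and $\|T(z,n)\|_q\le C_q\rho(n)$.*

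*Proof.* For the first bound we may assume $s\le n/10^4$, and count only the points in one box $B(z',n/10)$. Put $\Lambda=B(z',n/2)$ and $s_k=4^ks$, for as long as $s_k\le n/10^4$. Consider the points $y$ of the $s_k$-net in $B(z',n/10+s_k)$ which lie within $30s_k$ of $\partial\Omega$. Let $V_k$ be the mean number of those for which an internal arc joins $\partial\Lambda$ to $B(y,100s_k)$. At the last level, $V_k\le C$.

If $y$ is counted, so is the nearest net point of level $k+1$. The latter event is independent of $A(y;100s_k,200s_k)$. For small $\eta$ in (P4), the points whose annulus is irregular therefore contribute at most $V_{k+1}/2$.

Suppose that the annulus is regular. The complement of the interior of $\Omega$ is connected and unbounded, so it crosses $A(y;30s_k,60s_k)$. It thus crosses, in the short direction, one of the four rectangles covering this annulus. This rectangle depends only on $\Omega$, $y$ and $s_k$.

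Stop the internal arc at its first visit to $B(y,100s_k)$, where an open face and a dual face meet. Prolong these faces along two adjacent corridors which traverse the chosen rectangle in the long direction. This has conditional probability at least $c$. The interface has to continue between the two new paths, and so it meets $\partial\Omega$ for the first time inside $B(y,200s_k)$.

Each interface crossing of $A(z';n/4,n/2)$, followed inwards, determines at most one first contact with $\partial\Omega$. The number of these crossings has bounded mean by (P1), and a contact point lies in boundedly many boxes $B(y,200s_k)$. Hence $V_k\le V_{k+1}/2+C$, and $V_0\le C$.

The variable $S(y,s)$ is independent of the event $y\in\mathcal N(z,n,s)$. By proposition 5, $\mathbb ET(z,n)\le C\sum_s\rho(s)\le C\rho(n)$.

For higher moments, the terms of (4.2) with $s\le\delta n$ are bounded by $\sum_{z'}T(z',\delta n)$, with $z'$ in the $\delta n$-net. Each summand depends only on $B(z',3\delta n)$. The remaining terms have total $L^q$ norm at most $C_{q,\delta}\rho(n)$. For $T_q(n)=\sup_{z,\Omega}\|T(z,n)\|_q$, Rosenthal's inequality gives

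$$T_q(n)\le C_{q,\delta}\,\rho(n)+C_q\delta^{-2/q}T_q(\delta n).$$

Take $q>2/\alpha$ and $\delta$ small, and iterate using (3.9). ∎

### 4.2. The conditioning

From now on constants may depend on $M$. Put $\tau(s)=\int_0^sdu/w(u)$. Since $|d\ln w/d\tau|\le M$, the sample has bounded size if $\tau(\ell)<100M$, and the theorem is then immediate. Otherwise cut $[0,\ell]$ into consecutive intervals $I_i$, on each of which $\tau$ increases by between $100M$ and $200M$.

On $I_i$ and its neighbours, $w$ is comparable to a single value $w_i$. The *cell* $\Omega_i=\Omega\cap h^{-1}(I_i)$ has diameter at most $Cw_i$, by (iii). A curve crossing its middle third, measured by $\tau\circ h$, has diameter at least $cw_i$. Along one bond, $\tau\circ h$ changes by at most $M$. By proposition 5,

$$\mathcal R\asymp\sum_i\rho(w_i).\tag{4.3}$$

**Lemma 7.** *Let $W$ be the set of bonds meeting $h^{-1}(I_j\cup\dots\cup I_k)$. Let $\mathcal A$ be the event that $a$ and $b$ are connected in $\Omega$ once all bonds of $W$ are opened. Then $\mathbb P(\mathcal A)\le C^{k-j+1}P_{ab}$. Consequently, if $X\ge0$ depends only on $W$,*

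$$\mathbb E[X\mid a\leftrightarrow b]\le C^{k-j+1}\,\mathbb EX.\tag{4.4}$$

*Proof.* Fix a small $\kappa>0$. Let $\mathcal K_i$ be the increasing event that no dual arc in $\Omega$ of diameter at least $\kappa w_i$ meets $\Omega_i$. It has probability at least $c$. For large $w_i$, cover the cell by boundedly many boxes of radius $\kappa w_i/10$ and surround each by an open circuit of the full-plane configuration. For bounded $w_i$, open all bonds near the cell.

Suppose that $\mathcal A$ occurs but $a$ and $b$ are not connected. They are separated by a dual crosscut of $\Omega$ or by a dual circuit. This path crosses a bond of $W$, and meets the spine at some point $\gamma(s)$. Its diameter is at least $cw(s)$. For a crosscut this follows from (ii). For a circuit it follows because $|\gamma(s)-a|$ and $|\gamma(s)-b|$ are at least $(w(s)-1)/M^2$.

If $\gamma(s)$ lies in one of the cells $j-2,\dots,k+2$, the corresponding event $\mathcal K_i$ fails. Otherwise the path traverses cell $j-2$ or cell $k+2$, with the same consequence. By the Harris inequality, $P_{ab}\ge c^{k-j+5}\mathbb P(\mathcal A)$. Finally, $\mathcal A$ contains $\{a\leftrightarrow b\}$ and is independent of $X$, which gives (4.4). ∎

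### 4.3. Proof of the theorem

*Moments of the conductance.* Let $g_i$ be the conductance of the family of open crossings of the middle third of $\Omega_i$. For large $w_i$, the parallel rule bounds it by a sum of boundedly many $g(z,cw_i)$. For bounded $w_i$, it is bounded. Proposition 5 and (4.4) give

$$\mathbb E[(\rho(w_i)g_i)^q\mid a\leftrightarrow b]\le C_q\qquad(q>0).$$

The series rule gives $1/g_{ab}\ge\sum_i1/g_i$. Let $\mathcal R'=\sum_i\rho(w_i)$. By convexity of $x\mapsto x^{-q}$,

$$(\mathcal R'g_{ab})^q\le\sum_i\frac{\rho(w_i)}{\mathcal R'}\,\big(\rho(w_i)g_i\big)^q.$$

With (4.3), this proves $\Gamma^{(q)}_{ab}\le C_q\mathcal R^{-q}$ for $q>0$.

*Moments of the resistance.* Suppose that $a\leftrightarrow b$. We construct a connecting path which seldom approaches the boundary. After a displacement of less than one lattice spacing, the spine is polygonal and, except for its ends, interior to $\Omega$. Each maximal internal interface is a loop or a crosscut of $\Omega$, with $a$ and $b$ on the same side.

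Follow the spine from $a$. Whenever it meets an interface, follow that interface to its last intersection with the spine. Beyond this point the spine is on the side of $b$, hence again in the black component of $a$. In this way we reach $b$. The resulting curve is accompanied by an open path in $\Omega$, from which we erase loops. Every site of this path is within a bounded distance of the spine, or of an internal interface which meets the spine.

Put $n_i=\kappa w_i$, with $\kappa$ so small that two conditions hold. First, the $10n_i$-neighbourhood of $\Omega_i$ lies in $h^{-1}(I_{i-1}\cup I_i\cup I_{i+1})$. Second, for large $w_i$, points of $\Omega_i$ within $n_i$ of $\partial\Omega$ are at least $3n_i$ from the spine. Both follow from (ii) and the Lipschitz property of $h$.

For a site $x\in\Omega_i$, let $s(x)$ be the largest power of two not exceeding

$$\tfrac1{10}\min\{\operatorname{dist}(x,\partial\Omega),\,n_i\},$$

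with $s(x)=0$ on the boundary. Cut the open path successively into pieces. A piece starting at $x$ is a single bond if $s(x)<s_*$. Otherwise it stops when its diameter first reaches $s(x)/4$, or at $b$. In this second case, assign it to the box $B(y,s(x))$, where $y$ is the nearest point of the $s(x)$-net. The doubled box lies in $\Omega$. The resistances in $\Omega$ between the ends of the pieces assigned to $B(y,s)$ therefore add up to at most $S(y,s)$.

Consider the pieces starting in $\Omega_i$. If $w_i$ is bounded, their total contribution is bounded. If $w_i$ is large, there are two cases.

- Pieces with $\operatorname{dist}(x,\partial\Omega)>n_i$ use boundedly many boxes, of size comparable to $w_i$.
- For any other piece, an internal interface runs from near $x$ to the spine. With $s=\max(s(x),s_*)$, the nearest point of the $s$-net belongs to $\mathcal N(z,n_i,s)$ for one of the boundedly many points $z$ of the $n_i$-net near the cell. These pieces, including the single bonds, contribute at most $C\sum_zT(z,n_i)$.

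By the triangle inequality, $1/g_{ab}\le\sum_iX_i$, where $X_i$ is the sum of these bounds over all the possible boxes for cell $i$. It depends only on bonds meeting $h^{-1}(I_{i-1}\cup I_i\cup I_{i+1})$. Proposition 5 and lemma 6 give $\|X_i\|_q\le C_q\rho(w_i)$. By (4.4), this remains true given $a\leftrightarrow b$. Minkowski's inequality and (4.3) then give $\Gamma^{(-q)}_{ab}\le C_q\mathcal R^q$ for $q\ge1$, and hence for all $q>0$.

The lower bounds follow from $\Gamma^{(q)}_{ab}\Gamma^{(-q)}_{ab}\ge1$. ∎

### 4.4. Corners, surfaces and curved shapes

**Corollary 1.** *Let $\Omega$ have diameter at most $ML$. Suppose that $a$ and $b$ are joined by an $M$-bi-Lipschitz curve $\gamma:[0,L]\to\Omega$ with $\operatorname{dist}(\gamma(s),\partial\Omega)\ge\min(s,L-s)/M-1$. Then, for every real $q$,*

$$\Gamma^{(q)}_{ab}\asymp\Sigma(L)^q,\tag{4.5}$$

*with constants depending only on $M$ and $q$.*

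*Proof.* Take $w(s)=1+\min(s,L-s)$. Extend $\gamma^{-1}$ to a Lipschitz function $h_0$ on the plane. Let $h(z)$ be the median of

$$\frac{|z-a|}{2M},\qquad h_0(z),\qquad L-\frac{|z-b|}{2M},$$

truncated to $[0,L]$. Then $h(\gamma(s))=s$. If $z\in\Omega$ and $h(z)=s$, then $|z-a|\le2Ms$ and $|z-b|\le2M(L-s)$, which gives (iii). So we have a channel whose constant depends only on $M$. By (3.9), $\mathcal R\asymp\int_1^{1+L/2}\rho(u)\,du/u\asymp\rho(L)$. ∎

The hypothesis holds for any two distinct points of a fixed simple polygon enlarged by a factor $L$, including corners with any angles in $(0,2\pi)$. In particular it covers all the geometries of [5]. In the square-lattice triangle used there, each acute corner is attached by a single bond. These bonds add at most $2$ to a resistance which is at least $1/4$, so (4.5) is unaffected.

**Corollary 2.** *For two sites at distance $L$ in the infinite lattice, or on the edge of a lattice half-plane, $\Gamma_{ab}\asymp\Sigma(L)$.*

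*Proof.* Let $\Omega$ be a sample approximating the part of the system in $B(a,10L)$. Corollary 1 applies to it. Let $p$ be the probability that both $a$ and $b$ are connected to distance $L/10$. Lemma 7, applied to the boundedly many cells not contained in $B(a,L/20)\cup B(b,L/20)$, gives $p\le CP_{ab}$. The connection probability in the infinite system lies between $P_{ab}$ and $p$. Its mean conductance is at least that in $\Omega$, which is of order $p\,\Sigma(L)$. By independence, it is at most $p\,\mathbb Eg(a,L/5)\le Cp\,\Sigma(L)$. ∎

Finally, consider a sample approximating $\{0\le x\le L,\ |y|\le w(x)\}$, where $w$ is Lipschitz and $w(0)=w(L)=1$. Place the terminals at $(0,0)$ and $(L,0)$. This is a channel, with the horizontal axis as spine and the truncated abscissa as $h$. Evaluating (4.1) with the help of (3.9) gives table 1.

**Table 1.** Conduction between the tips of symmetric samples. Here $u=\min(x,L-x)$. The third column is unconditional. The last gives the decay exponent in $L$ if $\Sigma(n)=n^{-t'+o(1)}$.

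| Shape | Width | Order of $\Gamma_{ab}$ | Exponent |
|---|---|---|---|
| Rhombus, $1/L\le\theta\le1$ | $1+\theta u$ | $\theta\,\Sigma(\theta L)$, uniformly in $\theta$ | $t'$ at fixed $\theta$ |
| Parabola, $0<k<1$ | $(1+u)^k$ | $L^{k-1}\,\Sigma(L^k)$ | $1-k+kt'$ |
| Horn, $k>1$ | $1+L(u/L)^k$ | given by (4.1) | $\max(t',\,1-1/k)$ |

## 5. Discussion

The proof explains why percolation and conduction respond differently to a corner. A corner of a sample of size $L$ contains of the order of $\ln L$ cells. A connection must cross all of them, so an angle-dependent cost per cell changes the power of $L$ in $P_{ab}$. The resistances of the cells add instead. By (3.9) they grow geometrically with the cell index, and the sum is dominated by the widest cells. The angle can then affect $\Gamma_{ab}$ only by a bounded factor.

The uniformity of (4.1) also determines this factor for sharp corners. If $\Sigma(n)\asymp n^{-t'}$, the amplitude is of order $\theta^{1-t'}$ as $\theta\to0$. With the estimate of [6], this power is about $0.0175$, so even the amplitude depends very weakly on the angle.

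Shape independence does not extend to all curved boundaries unless $t'=1$. Parabolic samples have the continuously varying exponent $1-k+kt'$. For $t'<1$, horns keep the bulk exponent up to $k=1/(1-t')$, which is about $57$ for the same estimate. Beyond this value the narrow tips dominate the resistance.

The theorem expresses all these quantities through the single function $\Sigma$ of the given lattice. It does not determine $t'$, prove that this exponent exists for the bond models, or compare the two lattices. Condition (iii) also excludes side cavities much larger than the local width of the channel. In a long channel with many such cavities, rare detours could contribute to the resistance, and we leave that case open.

## References

[1] Cardy J L 1983 *J. Phys. A: Math. Gen.* **16** 3617

[2] Peschel I, Turban L and Iglói F 1991 *J. Phys. A: Math. Gen.* **24** L1229

[3] Iglói F, Peschel I and Turban L 1993 *Adv. Phys.* **42** 683

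[4] Essam J W, Lookman T and De'Bell K 1996 *J. Phys. A: Math. Gen.* **29** L143

[5] Lajkó P and Turban L 2000 Percolation and conduction in restricted geometries, arXiv:cond-mat/0002070

[6] Grassberger P 1999 *Physica* A **262** 251

[7] Stenull O, Janssen H-K and Oerding K 2001 *Phys. Rev.* E **63** 056128

[8] Ambrosio V, Miller J and Yuan Y 2025 Tightness of approximations to metrics on non-simple conformal loop ensemble gaskets, arXiv:2507.15589

[9] Miller J and Yuan Y 2025 Existence and uniqueness of the canonical Brownian motion in non-simple conformal loop ensemble gaskets, arXiv:2512.04807

[10] Đanković I, Markering M, Miller J and Yuan Y 2026 The scaling limit of random walk and the intrinsic metric on planar critical percolation, arXiv:2604.14122

[11] Duffin R J 1962 *J. Math. Anal. Appl.* **5** 200

[12] Grimmett G R and Manolescu I 2013 *Ann. Probab.* **41** 2990; **41** 3261

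[13] Kesten H 1987 *Commun. Math. Phys.* **109** 109

[14] Nolin P 2008 *Electron. J. Probab.* **13** 1562

[15] Kesten H, Sidoravicius V and Zhang Y 1998 *Electron. J. Probab.* **3** paper 10

[16] Garban C, Pete G and Schramm O 2013 *J. Am. Math. Soc.* **26** 939

[17] Kesten H 1963 *J. Math. Phys.* **4** 960

[18] Rosenthal H P 1970 *Israel J. Math.* **8** 273
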